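# A short proof of a theorem of Adamczewski and Bugeaud on the Littlewood conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adamczewski and Bugeaud showed that every badly approximable number $\alpha$ has continuum many explicit badly approximable partners $\beta$ such that, along a sequence of integers $q$, the product $q^2\Vert q\alpha\Vert\,\Vert q\beta\Vert$ stays below any prescribed function tending to infinity. We deduce this from one linear identity and the triangle inequality. No estimate for continuants is needed.

## 1. Introduction

Write $\Vert x\Vert$ for the distance from a real number $x$ to $\mathbf Z$. Every denominator $q$ of a convergent to an irrational number $\alpha$ satisfies $q\Vert q\alpha\Vert<1$. The Littlewood conjecture predicts that a second factor always makes this product arbitrarily small:
$$
\inf_{q\ge1}\ q\cdot\Vert q\alpha\Vert\cdot\Vert q\beta\Vert=0
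\qquad(\alpha,\beta\in\mathbf R). \tag{1.1}
$$
Let $\mathbf{Bad}$ be the set of real numbers $\alpha$ with $\inf_{q\ge1}q\Vert q\alpha\Vert>0$. These are the irrational numbers whose partial quotients are bounded. In a counterexample to (1.1), both numbers would belong to $\mathbf{Bad}$, and $1,\alpha,\beta$ would be linearly independent over $\mathbf Q$. One therefore looks for pairs of this kind that satisfy (1.1).

For a fixed $\alpha$ in $\mathbf{Bad}$, Pollington & Velani [8] obtained by metric methods a set of suitable $\beta$ of Hausdorff dimension one. Einsiedler, Katok & Lindenstrauss [5] later proved that the exceptions to (1.1) form a set of dimension zero. Explicit pairs were found by de Mathan [6] for special $\alpha$, and then by Adamczewski & Bugeaud [2] for every $\alpha$ in $\mathbf{Bad}$, with an almost optimal rate. The surveys [1, 4] give further background.

This note simplifies the proof of the main theorem of [2]. The only earlier proof known to us is the original one, which is carried over to power series in [3]. We keep its idea of assembling $\beta$ from reversed prefixes of the expansion of $\alpha$, and we replace the argument showing that such a $\beta$ works.

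In [2], the mirror formula is used to compare $\alpha$ with a quotient of two denominators of $\beta$. The error is controlled by three more lemmas: a bound for the distance between continued fractions with a common prefix, the symmetry and near-multiplicativity of continuants, and exponential bounds for continuants. Here we observe that the relevant denominator of $\beta$ equals $uq_n+vq_{n-1}$, where $q_{n-1},q_n$ are denominators of $\alpha$ and *the integers $u,v$ do not depend on $n$*. The triangle inequality then finishes the proof.

## 2. Main results

For $\alpha$ and $\beta$ in $\mathbf{Bad}$, the quantity $q^2\Vert q\alpha\Vert\,\Vert q\beta\Vert$ is bounded away from zero. Theorem 1 of [2] says that this trivial bound is nearly attained. We prove it in the following form.

**Theorem 1.** *Let $\varphi$ be a positive function on the positive integers that tends to $0$ at infinity. Let $M\ge2$ be an integer, and let $\alpha=[a_0;a_1,a_2,\ldots]$ be irrational with $a_i\le M$ for all $i\ge1$. One can effectively construct a set $B_\varphi(\alpha)\subset\mathbf{Bad}$ of continuum many numbers $\beta$, all with partial quotients at most $M$, for each of which the inequality*
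$$
q\cdot\Vert q\alpha\Vert\cdot\Vert q\beta\Vert\le\frac1{q\,\varphi(q)} \tag{2.1}
$$
*has infinitely many solutions in positive integers $q$. If $q\varphi(q)$ tends to infinity, these pairs $(\alpha,\beta)$ therefore satisfy (1.1).*

In [2], the function $\varphi$ is also assumed to be non-increasing with $\varphi(1)=1$, and the partial quotients of $\beta$ go up to $M+2$. Since $\mathbf Q\alpha+\mathbf Q$ is countable, the numbers $1,\alpha,\beta$ are linearly independent over $\mathbf Q$ for all but countably many $\beta$ in $B_\varphi(\alpha)$.

The same identity gives the closed-form version, Theorem 2 of [2]. We regard finite sequences of partial quotients as words, and we put $\overline A_n=a_na_{n-1}\ldots a_1$.

**Theorem 2.** *Let $\alpha$ and $M$ be as in Theorem 1, and let $0<\varepsilon<1$. Choose $t_1,t_2,\ldots$ in $\{M+1,M+2\}$ and positive integers $n_1,n_2,\ldots$ with*
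$$
\liminf_{j\to\infty}\frac{n_{j+1}}{n_j}>\lambda:=\frac{4\log(M+3)}{\varepsilon\log2}.
$$
*Then $\beta=[0;\overline A_{n_1},t_1,\overline A_{n_2},t_2,\ldots]$ satisfies $q\cdot\Vert q\alpha\Vert\cdot\Vert q\beta\Vert\le q^{-1+\varepsilon}$ for infinitely many positive integers $q$. Moreover, there is no non-trivial rational linear relation between $1$, $\alpha$ and $\beta$.*

## 3. Proofs of Theorems 1 and 2

Theorem 1 uses only two textbook facts [7]. The convergents $p_k/q_k$ of any irrational number $\alpha=[a_0;a_1,a_2,\ldots]$ satisfy, with $q_{-1}=0$ and $q_0=1$,
$$
q_{k+1}=a_{k+1}q_k+q_{k-1},\qquad
|q_k\alpha-p_k|<\frac1{q_{k+1}}\le\frac1{q_k}\qquad(k\ge0). \tag{3.1}
$$
From now on, $p_k$ and $q_k$ always refer to $\alpha$.

The *pair* of a finite word $W$ is $(u,v)$, where $u$ and $v$ are the denominators of the last and the penultimate convergents of $[0;W]$. The empty word has pair $(1,0)$. By the recurrence, appending a letter $a$ changes $(u,v)$ into $(au+v,u)$.

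**Lemma.** *Let $W$ be a word with pair $(u,v)$, and let $n\ge1$. The denominator of $[0;W,\overline A_n]$ is*
$$
q=uq_n+vq_{n-1}, \tag{3.2}
$$
*and every irrational number $\beta=[0;W,\overline A_n,\ldots]$ satisfies*
$$
q\cdot\Vert q\alpha\Vert\cdot\Vert q\beta\Vert<\frac{(u+v)^2}{q}. \tag{3.3}
$$

**Proof.** Formula (3.2) is trivial for $n=0$. If it holds for $n-1$ and all words, we apply it to the word $Wa_n$ and get
$$
q=(a_nu+v)q_{n-1}+uq_{n-2}=uq_n+vq_{n-1}.
$$
Now put $p=up_n+vp_{n-1}$. By (3.1), and since $q\le(u+v)q_n$,
$$
|q\alpha-p|\le u\,|q_n\alpha-p_n|+v\,|q_{n-1}\alpha-p_{n-1}|
<\frac{u+v}{q_n}\le\frac{(u+v)^2}{q}. \tag{3.4}
$$
Finally, $q\Vert q\beta\Vert<1$, because $q$ is the denominator of a convergent to $\beta$. $\square$

**Proof of Theorem 1.** Let $\mathbf t=(t_j)_{j\ge1}$ be a sequence in $\{1,2\}$, and let $W_1$ be the empty word. Given $W_j$, with pair $(u,v)$, let $n_j$ be the least $n\ge1$ such that
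$$
(u+v)^2\,\varphi(uq_n+vq_{n-1})\le1. \tag{3.5}
$$
It exists because $\varphi$ tends to $0$. Set $W_{j+1}=W_j\overline A_{n_j}t_j$. This defines a number
$$
\beta_{\mathbf t}=[0;\overline A_{n_1},t_1,\overline A_{n_2},t_2,\ldots]
$$
with partial quotients at most $M$. By (3.3) and (3.5), the denominator of $[0;W_j,\overline A_{n_j}]$ is a solution of (2.1) for every $j$, and these denominators tend to infinity.

If two sequences first differ at the index $j$, they produce the same word $W_j\overline A_{n_j}$, followed by different letters. Hence $\mathbf t\mapsto\beta_{\mathbf t}$ is injective, and we take its image as $B_\varphi(\alpha)$.

The rule (3.5) computes the partial quotients of $\beta_{\mathbf t}$ from $\mathbf t$, $\varphi$ and the $a_i$, so the construction is effective. (If $\varphi$ is given only through approximations, use in (3.5) a rational upper bound for $\varphi(q)$ with error at most $1/q$.) $\square$

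**Proof of Theorem 2.** Let $j\ge2$. We apply the Lemma with $n=n_j$ and $W=\overline A_{n_1}t_1\ldots\overline A_{n_{j-1}}t_{j-1}$, and keep the notation $u,v,p,q$. Let $m$ be the length of $W$.

Choose $\rho>\lambda$ such that $n_{i+1}\ge\rho n_i$ for all large $i$. Then $m\le n/(\rho-1)+O(j)$ and $j=o(n)$, so $m+n-1\ge\lambda m$ for large $j$. Appending a letter at most $M+2$ multiplies the sum of a pair by at most $M+3$, and denominators at least double every two steps. For large $j$ we thus have
$$
(u+v)^2\le(M+3)^{2m}=2^{\varepsilon\lambda m/2}\le2^{\varepsilon(m+n-1)/2}\le q^{\varepsilon}.
$$
Now (3.3) gives the required inequality, and (3.4) shows that $q\alpha-p\to0$ as $j\to\infty$.

For the independence, we show as in [2] that $q|q\alpha-p|$ is unbounded. Put $\alpha'=[a_{n+1};a_{n+2},\ldots]<M+1$. The classical formula $\alpha=(p_n\alpha'+p_{n-1})/(q_n\alpha'+q_{n-1})$ can be written as $q_{n-1}\alpha-p_{n-1}=-\alpha'(q_n\alpha-p_n)$. Hence
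$$
q\alpha-p=(u-v\alpha')(q_n\alpha-p_n).
$$
The word $W$ has at least two letters and ends in $t_{j-1}\ge M+1$. So $u\ge(M+1)v+1$, and $u-v\alpha'\ge1$. Since $\alpha$ is in $\mathbf{Bad}$ and $u$ tends to infinity with $j$, we obtain
$$
q\,|q\alpha-p|\ge u\cdot q_n\Vert q_n\alpha\Vert\longrightarrow\infty. \tag{3.6}
$$

Suppose that $A\alpha+B\beta+C=0$ with integers $A,B,C$, and write $r/q=[0;W,\overline A_n]$. The number $A(q\alpha-p)+B(q\beta-r)$ is an integer and tends to $0$, so it vanishes for large $j$. Then
$$
|A|\cdot q|q\alpha-p|=|B|\cdot q|q\beta-r|\le|B|,
$$
and (3.6) forces $A=0$. As $\beta$ is irrational, $B=C=0$. $\square$

## 4. Concluding remarks

If $q\varphi(q)\to\infty$, one can make *every* element of $B_\varphi(\alpha)$ independent of $1$ and $\alpha$, at the cost of allowing partial quotients up to $M+2$. Take the $t_j$ in $\{M+1,M+2\}$ in the proof of Theorem 1. Then (3.4) and (3.5) give $q\alpha-p\to0$, and the last two paragraphs of Section 3 apply unchanged.

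Theorem 3 of [2] provides one set of numbers $\beta$ for countably many $\alpha$ whose partial quotients share a bound $M$. The alternation suggested there works here too. List these numbers so that each occurs infinitely often, and use the $j$-th entry of the list at step $j$. Nothing else changes, since the Lemma makes no assumption on $W$.

This freedom in $W$ also shows that the conclusion of Theorem 1 is generic in the compact set $F_M$ of irrationals in $(0,1)$ with partial quotients at most $M$. For each $N$, consider the $\beta\in F_M$ that satisfy (2.1) strictly for some $q\ge N$. They form an open subset of $F_M$. By the Lemma with $n$ large, this subset contains numbers beginning with any given word on $\{1,\ldots,M\}$, so it is dense. By Baire's theorem, (2.1) has infinitely many solutions for all $\beta$ in a dense $G_\delta$ subset of $F_M$. See [9] for category arguments in other problems of Littlewood type.

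Finally, Question 2 of [2] asks whether every $\alpha$ in $\mathbf{Bad}$ has an independent partner $\beta$ in $\mathbf{Bad}$ with $\liminf q^2\Vert q\alpha\Vert\,\Vert q\beta\Vert<\infty$. The present argument does not decide this, because the factor $(u+v)^2$ in (3.3) grows at each step.
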